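# Approximately Counting Homomorphisms and Subgroups of Finite Groups is Hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the complexity of estimating the number of homomorphisms between two groups of order at most $N$, given by their multiplication tables. This number is at most $N^{\log N}$ and can be computed in time $N^{\log N+O(1)}$. We prove that, under the Exponential Time Hypothesis, neither bound can be much improved upon: for an absolute constant $c>0$ and every $\varepsilon>0$, no algorithm running in time $N^{O((\log N)^{1-\varepsilon})}$ achieves an approximation factor of $N^{c\log N}$. This remains true for the number of endomorphisms of a metabelian group. The proofs pass through systems of matrix equations and two-sided estimates for the number of homomorphisms. For permutation groups of degree $n$ described by generators, we show that it is NP-hard to approximate the number of subgroups within a factor $2^{cn^2}$, which is optimal up to the constant.

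## 1. Introduction

The numbers $|\mathrm{Hom}(H,G)|$ occur throughout group theory and topology. They count permutation representations, commuting tuples and coverings. In this paper we ask how well they can be estimated when both groups are finite and their multiplication tables form the input. Throughout, $N=\max(|H|,|G|)$ and logarithms are to the base $2$.

Recall that $H$ is generated by at most $\log|H|$ elements. Hence $1\le|\mathrm{Hom}(H,G)|\le N^{\log N}$, and trying all images of the generators gives the exact value in time $N^{\log N+O(1)}$ [FN70, Mil78].

For bijective homomorphisms one can do much better. A recent preprint [Iso26] computes the coset of isomorphisms between two groups in polynomial time, so that automorphisms can be counted exactly in polynomial time. Epimorphisms can be detected in polynomial time for several classes of groups [GST26].

Hardness of counting is known for more compact inputs. Samperton and Weiß [SW26] proved that counting homomorphisms from a finitely presented group to a fixed non-abelian group is #P-hard. See [Cou26] for permutation groups and black box groups. These results do not apply to tables, where the quasipolynomial algorithm makes #P-hardness implausible. Indeed, several problems on tables are provably not even hard for parity under constant-depth reductions [CTW13, CGLW25]. We have found no superpolynomial lower bound in the literature for counting homomorphisms in this model, either exactly or approximately.

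We show that, under the Exponential Time Hypothesis (ETH), the enumeration of generators is close to optimal, even if a very rough estimate is all that is required. Our main results are as follows.

**Theorem 1.1.** *Assume ETH. There is an absolute constant $c>0$ with the following property. For any $0<\delta'<\delta<1$, no algorithm running in time $N^{O((\log N)^{\delta'})}$ distinguishes the pairs of solvable groups with*
$$|\mathrm{Hom}(H,G)|\ge N^{c\log N}$$
*from those with*
$$|\mathrm{Hom}(H,G)|\le N^{(\log N)^{\delta}}.$$

**Theorem 1.2.** *Assume ETH and let $\varepsilon>0$. The number of endomorphisms of a metabelian group of order $N$, given by its table, cannot be approximated within a factor $N^{(\log N)/4000}$ in time $N^{O((\log N)^{1-\varepsilon})}$.*

Thus endomorphisms behave very differently from automorphisms. The factor in Theorem 1.2 is optimal up to the constant, because the algorithm which always outputs $N^{(\log N)/2}$ has factor $N^{(\log N)/2}$. The exponent $1-\varepsilon$ cannot be replaced by $1$. Taking $\delta$ small in Theorem 1.1 shows that polynomial time does not suffice even to tell an almost polynomial count from one near the maximum.

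We also treat subgroups, for groups described by generators. A permutation group of degree $n$ has $2^{O(n^2)}$ subgroups [Pyb93], so the next theorem is again optimal up to the constant.

**Theorem 1.3.** *There is a constant $c>0$ such that it is NP-hard to approximate, within a factor $2^{cn^2}$, the number of subgroups of a permutation group of degree $n$ given by generators. The same holds for the number of conjugacy classes of subgroups. Both statements hold for $2$-groups of nilpotency class at most two.*

The proofs of Theorems 1.1 and 1.2 rest on the following notion. A *pinned pair* consists of two finite $2$-groups $P,Q$ together with surjective homomorphisms $\chi:P\to\mathbb F_2^5$ and $\psi:Q\to\mathbb F_2^5$. A homomorphism $\varphi:P\to Q$ is *pinned* if $\psi\varphi=\chi$.

We shall encode a formula with $m$ clauses in a pinned pair whose groups have order $2^{m^{1/2+o(1)}}$. It is essential that only a bounded number of characters are prescribed. This allows us to enlarge the groups so that the pinned homomorphisms, if there are any, account for the leading term of the count.

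**Theorem 1.4.** *Let $P,Q$ be a pinned pair of groups of order at most $2^L$, let $\mu\ge1$ be an integer, and put $D=5760$. There are explicit solvable groups $H$ and $G$, of orders $15015\cdot17^{D\mu}|P|$ and $15015\cdot17^{D\mu}|Q|$, such that*
$$|\mathrm{Hom}(H,G)|\ge 17^{\mu^2}$$
*if a pinned homomorphism exists, and otherwise*
$$|\mathrm{Hom}(H,G)|\le 17^{D\mu}\,2^{(L+14)^2}.$$

The first bound is quadratic in $\mu$ in the exponent and the second is linear, whereas $\log N$ is linear in $\mu$. The constants have been chosen to keep the proofs short.

Theorem 1.3 comes from an estimate of the same kind. Write $\mathrm{sub}(\Gamma)$ for the number of subgroups of $\Gamma$. Write $\mathrm{rk}(\Gamma)$ for the least $\rho$ such that every subgroup of $\Gamma$ is generated by $\rho$ elements.

**Theorem 1.5.** *Let $\Gamma$ be a group of order $2^q$ and let $\rho=\mathrm{rk}(\Gamma)$. Then, for all $t\ge q$,*
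$$\frac{(t+\rho)^2-1}{4}\le\log\mathrm{sub}(\Gamma\times\mathbb F_2^t)\le\frac{(t+\rho)^2}{4}+q^2+\log(4t+4).$$

Recovering a hard rank from the order of magnitude of a count, by enlarging the object until the possible ranges are disjoint, is a technique used by Gaubert and MacCaig [GM17] for tropical polytopes. Obtaining quasipolynomial lower bounds from reductions of subexponential size is also a known method, see [PY96, AIM14]. Other ingredients are credited where they are used.

Section 2 collects the background material. In Section 3 we encode formulas by small systems of matrix equations, and in Section 4 we turn these into pinned pairs. Section 5 proves Theorem 1.4 and its analogue for endomorphisms. Theorems 1.1 and 1.2 are deduced in Section 6. Section 7, which is independent of Sections 3 to 6, contains the proofs of Theorems 1.5 and 1.3. Some easy cases and open questions are given in Sections 8 and 9.

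## 2. Definitions and preliminary results

### 2.1. Groups and bilinear maps

We refer to [Rob96] for standard group theory. The following construction of groups of class two goes back to Baer [Bae38].

Let $V,W$ be finite vector spaces over $\mathbb F_2$ and let $\beta:V\times V\to W$ be bilinear. We denote by $E(\beta)$ the set $V\times W$ with the product
$$(v,w)(\tilde v,\tilde w)=(v+\tilde v,\;w+\tilde w+\beta(v,\tilde v)).$$
This is a $2$-group in which $W$ is central. Its commutators are given by
$$[(v,w),(\tilde v,\tilde w)]=(0,\hat\beta(v,\tilde v)),\qquad\text{where } \hat\beta(v,\tilde v):=\beta(v,\tilde v)+\beta(\tilde v,v).\tag{2.1}$$

We will also need to count lifts to a semidirect product.

**Proposition 2.1.** *Let $K'$ act on a finite abelian group $M$, and let $\theta:K\to K'$ be a homomorphism with $\gcd(|K|,|M|)=1$. The number of homomorphisms $K\to M\rtimes K'$ lifting $\theta$ lies between $1$ and $|M|$.*

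*Proof.* The lifts are the maps $g\mapsto(z(g),\theta(g))$, where $z$ is a $1$-cocycle for the action of $K$ on $M$ through $\theta$. The orders are coprime, so $H^1(K,M)=0$. Hence every cocycle has the form $z(g)=\theta(g)x-x$ with $x\in M$. ∎

### 2.2. Complexity assumptions

An algorithm *approximates* a positive quantity $X$ *within a factor* $\alpha$ if its output lies in $[X/\alpha,\alpha X]$.

ETH states that, for some $c>0$, 3SAT on $\nu$ variables cannot be decided in time $O(2^{c\nu})$ [IP01]. We use it only through the next statement, which follows from the Sparsification Lemma.

**Theorem 2.2** ([IPZ01]). *Under ETH, satisfiability of formulas with $m$ clauses of three literals each cannot be decided in time $2^{o(m)}$.*

All our reductions are deterministic. Hence Theorems 1.1 and 1.2 also hold for randomised algorithms if ETH is assumed for such algorithms. We always suppose that $m$ exceeds a suitable constant.

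## 3. Systems of matrix equations

**Definition 1.** A *matrix system* of order $n$ and length $s$ has unknowns $Z_1,\dots,Z_s\in\mathbb F_2^{n\times n}$ and at most $s$ equations. Each equation has one of the forms
$$Z_a=C,\qquad Z_a=Z_b+Z_c,\qquad Z_a=Z_bZ_c,$$
where $C$ is a given matrix.

Suppose that an expression is built from unknowns by $k$ sums, products and constants. We can name its value by adding $k$ unknowns and $k$ equations, which determine these unknowns uniquely. We then say that the expression has *cost* $k$.

The aim of this section is to show that almost all of the $n^2$ entries of a matrix can be used as separate Boolean variables at cost $n^{o(1)}$.

### 3.1. Coordinatewise products

**Theorem 3.1** ([Beh46]). *There is a constant $C$ such that, for every $h\ge1$, one can construct in time polynomial in $h$ a set $S\subseteq\{1,\dots,h\}$ with $|S|\ge h\,2^{-C\sqrt{\log h}}$ which contains no non-trivial three-term arithmetic progression.*

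Fix such $h$ and $S$, and an integer $d\ge1$. Put
$$w=3h,\qquad n=w^d,\qquad J=\{1,\dots,h\}\times S,\qquad r=|J|\le w^2.$$
We identify $\mathbb F_2^{n\times n}$ with $(\mathbb F_2^{w\times w})^{\otimes d}$ by means of the Kronecker product. The matrix units of $\mathbb F_2^{w\times w}$ are denoted by $E_{a,b}$.

**Proposition 3.2.** *Applying a linear map $\lambda:\mathbb F_2^{w\times w}\to\mathbb F_2^{w\times w}$ to one of the $d$ tensor factors has cost $O(w^4)$.*

*Proof.* We have $E_{a,c}YE_{e,b}=Y_{ce}E_{a,b}$. So $\lambda$ is a sum of at most $w^4$ maps of the form $Y\mapsto E_{a,c}YE_{e,b}$. Applied to one tensor factor, such a map is multiplication on the left and on the right by constant $n\times n$ matrices. ∎

For $\kappa=(i,j)\in J$ define
$$A_\kappa=E_{i,\,i+j},\qquad B_\kappa=E_{i+j,\,i+2j},\qquad C_\kappa=E_{i,\,i+2j}.$$
The $C_\kappa$ are distinct matrix units. We represent a vector $u\in\mathbb F_2^{J^d}$ by the matrix
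$$[u]=\sum_{(\kappa_1,\dots,\kappa_d)\in J^d}u_{\kappa_1,\dots,\kappa_d}\;C_{\kappa_1}\otimes\cdots\otimes C_{\kappa_d}.$$
Let $\lambda_A,\lambda_B,\lambda_C$ be the linear maps which send each $C_\kappa$ to $A_\kappa,B_\kappa,C_\kappa$ respectively, and all other matrix units to zero. Note that the image of $\lambda_C^{\otimes d}$ is the set of all matrices $[u]$.

We write $u\circ v$ for the coordinatewise product of two vectors. The identity below is the Ruzsa–Szemerédi construction [RS78], in the form in which it is used to find independent scalar products inside a matrix product; compare [Str87].

**Proposition 3.3.** *For all $u,v\in\mathbb F_2^{J^d}$,*
$$[u\circ v]=\lambda_C^{\otimes d}\big(\lambda_A^{\otimes d}[u]\cdot\lambda_B^{\otimes d}[v]\big).$$
*In particular, $[u\circ v]$ is obtained from $[u]$ and $[v]$ at cost $O(dw^4)$.*

*Proof.* By bilinearity, it is enough to show that $\lambda_C(A_\kappa B_{\kappa'})$ equals $C_\kappa$ if $\kappa=\kappa'$, and zero otherwise.

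Let $\kappa=(i,j)$ and $\kappa'=(i',j')$. The product $A_\kappa B_{\kappa'}$ vanishes unless $i+j=i'+j'$, and in that case it equals $E_{i,\,i+j+j'}$. This matrix unit survives $\lambda_C$ exactly when $j+j'=2j''$ for some $j''\in S$. By the choice of $S$ this means $j=j'$, and then $i=i'$.

The cost follows from Proposition 3.2. ∎

### 3.2. Permutations of the coordinates

A permutation $\pi$ of $J^d$ acts on vectors by $(\pi u)_{\pi(\kappa)}=u_\kappa$. We say that $\pi$ is *of type* $k$ if it changes only the $k$th component of each element of $J^d$. The following fact is classical in the theory of switching networks [Ben65]. We include the short proof.

**Proposition 3.4.** *Every permutation $\pi$ of $J^d$ is a product of $2d-1$ permutations of types $1,2,\dots,d,\dots,2,1$. These can be found in time polynomial in $r^d$ and $d$.*

*Proof.* We argue by induction on $d$, the case $d=1$ being clear. For $\kappa\in J^d$, let $\bar\kappa\in J^{d-1}$ be obtained by deleting the first component.

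Form a bipartite multigraph on two copies of $J^{d-1}$, with one edge from $\bar\kappa$ to $\overline{\pi(\kappa)}$ for each $\kappa$. It is $r$-regular, so by König's theorem it has a proper edge colouring $\mathrm{col}:J^d\to J$. Then $\pi$ is the composite of the three bijections
$$\kappa\mapsto(\mathrm{col}(\kappa),\bar\kappa)\mapsto(\mathrm{col}(\kappa),\overline{\pi(\kappa)})\mapsto\pi(\kappa).$$
The first and the last have type $1$. The middle one consists of $r$ permutations of $J^{d-1}$, one for each colour. We factor these by induction and combine the factors position by position. ∎

**Corollary 3.5.** *For every permutation $\pi$ of $J^d$, the matrix $[\pi u]$ is obtained from $[u]$ at cost $O(d^2w^6)$.*

*Proof.* First let $\pi$ have type $k$, and identify $J$ with $\mathbb Z/r\mathbb Z$. For $e\in\mathbb Z/r\mathbb Z$, let $T_e$ be the permutation which adds $e$ to the $k$th component. Let $c_e$ be the indicator vector of the set on which $\pi$ agrees with $T_e$. Then
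$$\pi u=\sum_{e}T_e(c_e\circ u).$$
Each $T_e$ is induced by a linear map on the $k$th tensor factor. By Propositions 3.2 and 3.3, the cost is $O(rdw^4)=O(dw^6)$. The general case follows from Proposition 3.4. ∎

### 3.3. Encoding a formula

**Theorem 3.6.** *Given a formula with $m$ clauses of three literals each, one can construct in polynomial time a matrix system of order $n$ and length $s$ which is solvable if and only if the formula is satisfiable, where*
$$sn\le\sqrt m\;2^{O((\log m)^{2/3})}.$$

*Proof.* Put $d=\lceil(\log m)^{1/3}\rceil$ and $y=\log(3m)/d$. Let $x$ be the least positive integer with $2x-C\sqrt x\ge y$, and take $h=2^x$. Then $r\ge2^y$, so $|J^d|\ge3m$. Since $x\le y/2+O(\sqrt y)$, we have
$$\log w=O((\log m)^{2/3}),\qquad\log n=d\log w\le\tfrac12\log m+O((\log m)^{2/3}).\tag{3.1}$$

Assign distinct elements of $J^d$ to the $3m$ occurrences of literals. Let $\pi$ permute cyclically the occurrences of each variable, and let $\rho$ permute cyclically the three occurrences in each clause. Both fix the unused elements. Let $c$ be the indicator vector of the unnegated occurrences. Consider the conditions
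$$\pi u=u,\qquad f\circ\rho f\circ\rho^2f=0,\qquad\text{where }f=u+c.\tag{3.2}$$

The first condition says that $u$ gives the same truth value to all occurrences of each variable. Then $f$ equals $1$ at an occurrence exactly when its literal is false. The second condition therefore says that no clause is false, and that $u$ vanishes on the unused elements. So (3.2) has a solution if and only if the formula is satisfiable.

Now take an unconstrained unknown $Z$ and put $[u]=\lambda_C^{\otimes d}(Z)$. By Proposition 3.3 and Corollary 3.5, the conditions (3.2) are expressed by a matrix system of length $O(d^2w^6)$. The bound on $sn$ follows from (3.1). ∎

## 4. Pinned homomorphisms of 2-groups

Fix a matrix system of order $n$ and length $s$, and set $Z_0=I$. Each equation can be written as
$$\sum_{a,b=0}^sZ_aM_{ab}Z_b=0\tag{4.1}$$
with constant matrices $M_{ab}$.

Let $\mathcal X=(\mathbb F_2^n)^{s+1}$, with elements $x=(x_0,\dots,x_s)$. Let $\mathcal F$ be the following list of at most $2s$ bilinear forms on $\mathcal X\times\mathcal X$:

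- the form $\sum_{a,b}x_a^TM_{ab}\,y_b$ for each equation (4.1);
- the form $x_a^Ty_0+x_0^Ty_a$ for each $a=1,\dots,s$.

Let $\sigma$ be the cyclic shift on $\mathbb F_2^n$, defined by $(\sigma p)_k=p_{k+1}$ with indices modulo $n$. We define the spaces
$$V_P=\mathbb F_2^3\oplus\mathbb F_2^n\oplus\mathbb F_2^n,\qquad V_Q=\mathbb F_2^3\oplus\mathcal X\oplus\mathcal X,$$
$$W_P=(\mathbb F_2^n)^3,\qquad W_Q=\mathcal X\oplus\mathbb F_2^n\oplus\mathbb F_2^n\oplus\mathbb F_2^{\mathcal F},$$
and the bilinear maps
$$\beta_P\big((\tau,p,q),(\tilde\tau,\tilde p,\tilde q)\big)=\big(\tau_1\tilde q,\;(\tau_2+\tau_3\sigma)\tilde p,\;(\tau_2+\tau_3\sigma)\tilde q\big),$$
$$\beta_Q\big((\tau,x,y),(\tilde\tau,\tilde x,\tilde y)\big)=\big(\tau_1\tilde y,\;(\tau_2+\tau_3\sigma)\tilde x_0,\;(\tau_2+\tau_3\sigma)\tilde y_0,\;(F(x,\tilde y))_{F\in\mathcal F}\big).$$

Put $P=E(\beta_P)$ and $Q=E(\beta_Q)$. Both groups have order $2^{O(sn)}$. The maps $\chi$ and $\psi$ depend only on the components in $V_P$ and $V_Q$, and are given by
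$$\chi(\tau,p,q)=(\tau_1,\tau_2,\tau_3,p_1,q_1),\qquad\psi(\tau,x,y)=(\tau_1,\tau_2,\tau_3,(x_0)_1,(y_0)_1).$$

**Proposition 4.1.** *A pinned homomorphism $P\to Q$ exists if and only if the matrix system has a solution.*

*Proof.* Suppose that $Z_1,\dots,Z_s$ is a solution. Define linear maps $X:V_P\to V_Q$ and $Y:W_P\to W_Q$ by
$$X(\tau,p,q)=\big(\tau,(Z_a^Tp)_a,(Z_aq)_a\big),\qquad Y(w_1,w_2,w_3)=\big((Z_aw_1)_a,w_2,w_3,0\big).$$
Every $F\in\mathcal F$ vanishes on the pairs $((Z_a^Tp)_a,(Z_a\tilde q)_a)$. Therefore $\beta_Q(Xv,X\tilde v)=Y\beta_P(v,\tilde v)$, and so $(v,w)\mapsto(Xv,Yw)$ is a homomorphism. It is pinned because $Z_0=I$.

Conversely, let $\varphi$ be pinned. Let $e_1,e_2,e_3$ be the standard basis of $\mathbb F_2^3\subseteq V_P$. The values of $\hat\beta_P$ on the pairs $(e_1,(0,0,q))$ and $(e_2,(0,p,q))$ span $W_P$, so $W_P=[P,P]$. Hence $\varphi$ induces linear maps $X:V_P\to V_Q$ and $Y:W_P\to W_Q$. By (2.1),
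$$\hat\beta_Q(Xv,X\tilde v)=Y\hat\beta_P(v,\tilde v)\qquad\text{for all }v,\tilde v\in V_P.\tag{4.2}$$

Since $\varphi$ is pinned, $X$ preserves the component $\tau$. We may therefore write
$$X(0,p,0)=(0,x(p),y(p)),\qquad X(0,0,q)=(0,x'(q),y'(q)),$$
where $x,y,x',y'$ are linear and satisfy $(x_0(p))_1=p_1$ and $(y'_0(q))_1=q_1$. Moreover, the first three components of $\hat\beta_Q(Xe_i,(0,\tilde x,\tilde y))$ are
$$(\tilde y,0,0),\qquad(0,\tilde x_0,\tilde y_0),\qquad(0,\sigma\tilde x_0,\sigma\tilde y_0)$$
for $i=1,2,3$ respectively. We now apply (4.2) three times.

(i) We have $\hat\beta_P(e_1,(0,p,0))=0$. It follows that $y(p)=0$ for all $p$.

(ii) We have $\hat\beta_P(e_3,(0,p,0))=\hat\beta_P(e_2,(0,\sigma p,0))$. It follows that $\sigma x_0(p)=x_0(\sigma p)$. Thus, for every $k$,
$$(x_0(p))_k=(x_0(\sigma^{k-1}p))_1=(\sigma^{k-1}p)_1=p_k.$$
So $x_0$ is the identity. The same argument with $(0,0,q)$ shows that $y'_0$ is the identity.

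(iii) We have $\hat\beta_P((0,p,0),(0,0,q))=0$. It follows that $F(x(p),y'(q))+F(x'(q),y(p))=0$ for every $F\in\mathcal F$. The second term vanishes by (i), so $F(x(p),y'(q))=0$.

Let $U_a$ and $Z_a$ be the matrices of $x_a$ and $y'_a$. By (ii), $U_0=Z_0=I$. Applying (iii) to the forms $x_a^Ty_0+x_0^Ty_a$ gives $U_a^T=Z_a$. Applying it to the remaining forms gives the equations (4.1). ∎

We combine this with Theorem 3.6. For a sufficiently large constant $C_0$, define
$$L=L(m):=\big\lceil\sqrt m\;2^{C_0(\log m)^{2/3}}\big\rceil=m^{1/2+o(1)}.\tag{4.3}$$

**Corollary 4.2.** *Given a formula with $m$ clauses, one can construct in time $2^{O(L)}$ a pinned pair of groups of class at most two and order at most $2^L$. This pair admits a pinned homomorphism if and only if the formula is satisfiable.*

## 5. Bounding the number of homomorphisms

In this section $P,Q$ is any pinned pair of groups of order at most $2^L$. We write $\chi_i,\psi_i$ for the components of $\chi,\psi$, and we set
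$$(\ell_1,\dots,\ell_5)=(3,5,7,11,13),\qquad R=\ell_1\cdots\ell_5=15015<2^{14}.$$

### 5.1. The groups $H$ and $G$

Let $A_i$ be cyclic of order $\ell_i$ and let $A=A_1\times\cdots\times A_5$. Let $K=A\rtimes\mathbb F_2^5$, where the $i$th basis vector inverts $A_i$ and centralises the other factors. Thus $K$ is a product of five dihedral groups. Define
$$P_1=A\rtimes P,\qquad Q_1=A\rtimes Q,$$
where $P$ acts through $\chi$ and $Q$ acts through $\psi$. Both groups map onto $K$.

The $i$th dihedral group permutes the coordinates of $\mathbb F_{17}^{\ell_i}$. Let $M_i$ be the submodule of vectors with coordinate sum zero. Then $M=M_1\otimes\cdots\otimes M_5$ is a $K$-module of dimension $2\cdot4\cdot6\cdot10\cdot12=D$.

Since $17\nmid\ell_i$, the group $A_i$ fixes no non-zero vector of $M_i$. As an $A_i$-module, $M$ is a direct sum of copies of $M_i$. So a generator $a$ of $A_i$ acts on $M$ with $a-1$ invertible, which gives
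$$[M,A_i]=M\qquad(i=1,\dots,5).\tag{5.1}$$

The groups of Theorem 1.4 are
$$H=M^\mu\rtimes P_1,\qquad G=M^\mu\rtimes Q_1,$$
where $M^\mu$ is the direct sum of $\mu$ copies of $M$. They are solvable and have the stated orders.

### 5.2. Lower bound

**Proposition 5.1.** *If a pinned homomorphism exists, then $|\mathrm{Hom}(H,G)|\ge17^{\mu^2}$.*

*Proof.* Let $\varphi$ be pinned. Then $\varphi_1(a,g)=(a,\varphi(g))$ defines a homomorphism $P_1\to Q_1$ which commutes with the two maps onto $K$. Each matrix $\Lambda\in\mathbb F_{17}^{\mu\times\mu}$ defines a $K$-linear endomorphism of $M^\mu$. So $(z,g)\mapsto(\Lambda z,\varphi_1(g))$ is a homomorphism $H\to G$. Distinct matrices give distinct homomorphisms. ∎

### 5.3. Upper bound

**Proposition 5.2.** *If no pinned homomorphism exists, then every homomorphism $f:H\to G$ is trivial on $M^\mu$.*

*Proof.* The subgroup $M^\mu$ is a normal Sylow $17$-subgroup of both groups, so $f$ induces a homomorphism $f_1:P_1\to Q_1$. For the same reason $f_1(A_i)\subseteq A_i$ for each $i$, and $f_1$ induces a homomorphism $\varphi:P\to Q$.

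By hypothesis there are $i$ and $g\in P$ with $\psi_i\varphi(g)\ne\chi_i(g)$. Let $a\in A_i$. We compute $f_1(gag^{-1})$ in two ways, conjugating before and after applying $f_1$. One way gives $f_1(a)$ and the other gives $f_1(a)^{-1}$. Since $\ell_i$ is odd, $f_1(a)=1$.

Therefore $f(a)$ lies in $M^\mu$. Its order divides both $17$ and $\ell_i$, so $f(a)=1$. The kernel of $f$ thus contains $A_i$, and hence contains $[M^\mu,A_i]$. By (5.1), this is all of $M^\mu$. ∎

**Proposition 5.3.** *At most $17^{D\mu}2^{(L+14)^2}$ homomorphisms $H\to G$ are trivial on $M^\mu$.*

*Proof.* These are the homomorphisms $P_1\to G$. Both $P_1$ and $Q_1$ have order at most $2^{L+14}$, so $|\mathrm{Hom}(P_1,Q_1)|\le2^{(L+14)^2}$. By Proposition 2.1, each homomorphism $P_1\to Q_1$ has at most $|M^\mu|=17^{D\mu}$ lifts to $G$. ∎

Theorem 1.4 follows from Propositions 5.1, 5.2 and 5.3.

### 5.4. Endomorphisms

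We now build a single group. Regard $\chi_i$ and $\psi_i$ as homomorphisms $P\times Q\to\mathbb F_2$, by composing with the two projections. They are distinct, since $\chi$ and $\psi$ are surjective.

Let an element $g\in P\times Q$ act on $U_i=\mathbb F_{\ell_i}^{2\mu}$ by the scalar $(-1)^{\chi_i(g)}$, and on $U_i'=\mathbb F_{\ell_i}^{\mu}$ by the scalar $(-1)^{\psi_i(g)}$. Define
$$U=\bigoplus_{i=1}^5(U_i\oplus U_i'),\qquad\Gamma=U\rtimes(P\times Q).$$
If $P$ and $Q$ have class at most two, then $\Gamma$ is metabelian. Indeed, the commutator subgroup of $P\times Q$ is abelian and centralises $U$.

**Proposition 5.4.** *If a pinned homomorphism exists, then $|\mathrm{End}(\Gamma)|\ge R^{6\mu^2}$. Otherwise,*
$$|\mathrm{End}(\Gamma)|\le2^{4L^2+42\mu}\,3^{-\mu^2}R^{6\mu^2}.$$

*Proof.* Every endomorphism preserves $U$, which is the set of elements of odd order. So an endomorphism of $\Gamma$ amounts to the following three pieces of data:

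1. an endomorphism $\theta$ of $P\times Q$;
2. a lift $P\times Q\to\Gamma$ of $\theta$;
3. an endomorphism $\Lambda$ of $U$ with $\Lambda(gz)=\theta(g)\Lambda(z)$ for all $g\in P\times Q$ and $z\in U$.

There are at most $2^{4L^2}$ choices for $\theta$. By Proposition 2.1, the number of lifts lies between $1$ and $|U|=R^{3\mu}\le2^{42\mu}$.

Fix $\theta$. The map $\Lambda$ preserves each $U_i\oplus U_i'$. Its block from a summand with character $\xi$ to a summand with character $\eta$ is arbitrary if $\eta\theta=\xi$, and zero otherwise. Put $m_i(\chi_i)=2\mu$ and $m_i(\psi_i)=\mu$, and put $m_i(\xi)=0$ for all other characters $\xi$. The number of choices for $\Lambda$ is then $\prod_i\ell_i^{k_i}$, where
$$k_i=2\mu\,m_i(\chi_i\theta)+\mu\,m_i(\psi_i\theta).$$
We always have $k_i\le6\mu^2$, and we have $k_i\le5\mu^2$ unless $\psi_i\theta=\chi_i$.

If $\varphi$ is pinned, then $\theta(g,g')=(g,\varphi(g))$ gives $k_i=6\mu^2$ for all $i$. This proves the lower bound.

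If some $\theta$ satisfies $\psi_i\theta=\chi_i$ for all $i$, then the $Q$-component of $\theta(g,1)$ defines a pinned homomorphism. So, when there is none, every $\theta$ has $k_i\le5\mu^2$ for some $i$. Since $\ell_i\ge3$, the upper bound follows. ∎

## 6. Hardness results

Throughout this section we start from a formula with $m$ clauses. We take the pinned pair of Corollary 4.2, with $L$ as in (4.3). The tables of the groups of Section 5 can be written down in time polynomial in their orders and in $2^L$.

### 6.1. Hardness of approximating the number of homomorphisms

*Proof of Theorem 1.1.* Choose $\mu=\lceil L^{2/(1+\delta)}\rceil\ge L$, and form $H$ and $G$. Writing $\mu'=D\mu\log17$, we have
$$\mu'\le\log N\le C_1\mu$$
for an absolute constant $C_1$.

Suppose the formula is satisfiable. Then Theorem 1.4 gives
$$\log|\mathrm{Hom}(H,G)|\ge\mu^2\ge c(\log N)^2,\qquad\text{where }c=C_1^{-2}.$$

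Suppose it is not. Note that $(\mu')^{1+\delta}\ge DL^2$. So, for large $m$, Theorem 1.4 gives
$$\log|\mathrm{Hom}(H,G)|\le\mu'+(L+14)^2\le(\mu')^{1+\delta}\le(\log N)^{1+\delta}.\tag{6.1}$$

An algorithm as in the statement would therefore decide the formula. The logarithm of the total running time, including the construction of the tables, would be
$$O\big((\log N)^{1+\delta'}\big)=O\big(L^{2(1+\delta')/(1+\delta)}\big)\le m^{(1+\delta')/(1+\delta)+o(1)}=o(m).$$
This contradicts Theorem 2.2. ∎

The same groups rule out efficient sampling.

**Corollary 6.1.** *Assume ETH for randomised algorithms, and let $0<\varepsilon<1$. No algorithm running in time $N^{O((\log N)^{1-\varepsilon})}$ samples from $\mathrm{Hom}(H,G)$ within total variation distance $1/2$ of the uniform distribution.*

*Proof.* Use the groups above with $\delta=1-\varepsilon/2$. If the formula is unsatisfiable, every homomorphism is trivial on $M^\mu$, by Proposition 5.2.

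If it is satisfiable, then by Proposition 5.3 and the estimate in (6.1), the homomorphisms which are trivial on $M^\mu$ form a fraction $o(1)$ of the total. The sampler then returns a homomorphism which is non-trivial on $M^\mu$ with probability at least $1/2-o(1)$. This event can be checked in polynomial time. A constant number of trials therefore decides the formula in time $2^{o(m)}$. ∎

### 6.2. Hardness of approximating the number of endomorphisms

*Proof of Theorem 1.2.* We may assume $\varepsilon<1$. Choose $\mu=4L$, form the metabelian group $\Gamma$ of Section 5.4, and let $N=|\Gamma|$. Then
$$\log N\le42\mu+2L\le43\mu.$$
For $\mu\ge168$ we have $4L^2+42\mu\le\mu^2/2$. Since $\log3>3/2$, Proposition 5.4 gives
$$|\mathrm{End}(\Gamma)|\ge R^{6\mu^2}\qquad\text{or}\qquad|\mathrm{End}(\Gamma)|\le2^{-\mu^2}R^{6\mu^2},$$
according to whether the formula is satisfiable or not.

The factor $\alpha=N^{(\log N)/4000}$ satisfies
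$$\log\alpha^2\le\frac{43^2}{2000}\,\mu^2<\mu^2.$$
So the possible outputs of an approximation algorithm in the two cases lie in disjoint intervals, and the output decides the formula. The logarithm of the running time is $O(L^{2-\varepsilon})=o(m)$, which contradicts Theorem 2.2. ∎

## 7. Counting subgroups of groups described by generators

### 7.1. Bounds on the number of subgroups

For a $2$-group $U$, let $d(U)$ be its least number of generators. Recall that $U/\Phi(U)\cong\mathbb F_2^{d(U)}$, and that the Frattini subgroup $\Phi(U)$ contains $[U,U]$.

*Proof of Theorem 1.5.* By Goursat's lemma, a subgroup of $\Gamma\times\mathbb F_2^t$ amounts to a subgroup $U\le\Gamma$, a subspace $T\le\mathbb F_2^t$ and a homomorphism $U\to\mathbb F_2^t/T$. If $T$ has codimension $j$, there are $2^{jd(U)}$ such homomorphisms. The number of subspaces of codimension $j$ lies between $2^{j(t-j)}$ and $4\cdot2^{j(t-j)}$. Hence $\mathrm{sub}(\Gamma\times\mathbb F_2^t)$ lies between $\Sigma$ and $4\Sigma$, where
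$$\Sigma=\sum_{U\le\Gamma}\;\sum_{j=0}^t2^{\,j(t+d(U)-j)}.$$

Every exponent is at most $(t+\rho)^2/4$, and $\Gamma$ has at most $2^{q^2}$ subgroups. This gives the upper bound.

For the lower bound, keep the single term with $d(U)=\rho$ and $j=\lfloor(t+\rho)/2\rfloor$. This value of $j$ is allowed because $\rho\le q\le t$. ∎

### 7.2. The rank of the group of a graph

Let $\mathcal G$ be a graph with vertices $1,\dots,k$, with $e$ edges, and with independence number $\alpha(\mathcal G)$. Put $V=\mathbb F_2^k$ and $W=\mathbb F_2^e$. For each edge $ij$ with $i<j$, set $\beta(v,\tilde v)_{ij}=v_i\tilde v_j$, and let $\Gamma_{\mathcal G}=E(\beta)$.

Groups of this kind go back to Mekler [Mek81]. The next proposition is close to the correspondence between independent sets and isotropic subspaces in [BCGQS21].

**Proposition 7.1.** $\mathrm{rk}(\Gamma_{\mathcal G})=e+\alpha(\mathcal G)$.

*Proof.* If $I$ is an independent set, then $\beta$ vanishes on $\mathbb F_2^I\times\mathbb F_2^I$. So $\mathbb F_2^I\times W$ is an elementary abelian subgroup of rank $|I|+e$.

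Conversely, let $U\le\Gamma_{\mathcal G}$. Take an echelon basis $(u_i)_{i\in I}$ of the image of $U$ in $V$, so that the first non-zero coordinate of $u_i$ is the $i$th. Let $ij$ be an edge with $i<j$ and $i,j\in I$. Then $\hat\beta(u_i,u_j)$ has coordinate $1$ at $ij$, and its other non-zero coordinates are at edges $ab$ with $a+b>i+j$.

These vectors are therefore linearly independent. By (2.1), $\log|[U,U]|\ge e(I)$, where $e(I)$ is the number of edges inside $I$. Since $\log|U|\le|I|+e$, we obtain
$$d(U)\le e+|I|-e(I).$$
Deleting from $I$ one endpoint of each of these edges leaves an independent set. Hence $|I|-e(I)\le\alpha(\mathcal G)$. ∎

### 7.3. Hardness of approximating the number of subgroups

**Theorem 7.2** ([PY91, ALMSS98]). *There are constants $\Delta\ge1$ and $0<\eta<1$ for which the following problem is NP-hard. Given a graph $\mathcal G$ with $k$ vertices and maximum degree at most $\Delta$, and an integer $a$, distinguish $\alpha(\mathcal G)\ge a$ from $\alpha(\mathcal G)\le a-\eta k$.*

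*Proof of Theorem 1.3.* Take such an instance. We may assume that $k$ is large and that $a\ge\eta k$. The group $\Gamma_{\mathcal G}$ has order $2^q$ with $q=k+e\le(1+\Delta)k$. Put
$$t=\lceil4(1+\Delta)^2k/\eta\rceil,\qquad G=\Gamma_{\mathcal G}\times\mathbb F_2^t.$$

For each edge $ij$, the map $(v,w)\mapsto(v_i,v_j,w_{ij})$ is a homomorphism from $\Gamma_{\mathcal G}$ to the dihedral group of order $8$, which acts faithfully on four points. For each vertex $i$, the map $(v,w)\mapsto v_i$ gives an action on two points. Together these actions are faithful. So we obtain, in polynomial time, generators for $G$ as a permutation group of degree
$$n=4e+2k+2t=O(k).$$

Apply Theorem 1.5 and Proposition 7.1, and write $x=t+e+a-\eta k\ge t$. The lower bound on $\log\mathrm{sub}(G)$ in the first case exceeds the upper bound in the second case by at least
$$\frac{(x+\eta k)^2-x^2-1}{4}-q^2-\log(4t+4)\;\ge\;\frac{\eta kt}{2}-q^2-O(\log k)\;\ge\;k^2.$$

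The number of conjugacy classes of subgroups lies between $\mathrm{sub}(G)/|G|$ and $\mathrm{sub}(G)$, and $\log|G|=O(k)$. So, for either count, the two cases are separated by a factor of at least $2^{k^2/2}$. Since $n=O(k)$, an approximation within a factor $2^{cn^2}$ distinguishes them when $c$ is small enough. ∎

## 8. Cases solvable in polynomial time

For comparison, we record three standard situations in which the exact count is easy.

**Proposition 8.1.** *From the tables of $H$ and $G$, the number $|\mathrm{Hom}(H,G)|$ can be computed in polynomial time in each of the following cases:*

1. *$H$ has a bounded number of generators;*
2. *$G$ has bounded order;*
3. *$G$ is abelian.*

*Proof.* Suppose that $H$ has $k$ generators. Trying all their images takes time $|G|^kN^{O(1)}$. In the first case $k$ is bounded, and generators are found by exhaustive search. In the second case we choose $k\le\log|H|$ generators greedily, so that $|G|^k\le|H|^{\log|G|}$.

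In the third case, decompose $H/[H,H]$ and $G$ into cyclic groups of orders $a_i$ and $b_j$ respectively. The answer is $\prod_{i,j}\gcd(a_i,b_j)$. ∎

## 9. Concluding Remarks

Theorem 1.2 leaves a factor $(\log N)^{o(1)}$ between the lower and upper bounds on the exponent of the running time. The loss comes entirely from Theorem 3.6.

**Question 9.1.** Under ETH, does counting the endomorphisms of a group of order $N$ require time $N^{\Omega(\log N)}$?

The estimates of Section 5 use coprime actions, so the hard instances we construct are not nilpotent.

**Question 9.2.** Does Theorem 1.2 hold, with some positive constant in place of $1/4000$, for $p$-groups?

Finally, Theorem 1.3 concerns groups described by generators. Its proof gives no superpolynomial bound for tables, because the groups in Section 7.3 have order exponential in the size of the graph.

**Question 9.3.** Can the number of subgroups of a group be approximated in polynomial time from its multiplication table?
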